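\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The Error Term in the Counting Law for Definite Quaternion Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the error term in Lesesvre's count of automorphic representations of bounded analytic conductor, for a totally definite quaternion algebra over a number field $F$. Its exponent is exactly one more than the exponent in the ideal theorem for $F$. This improves the known power saving for every totally real $F\neq\Q$. Over $\Q$, with $\omega$ ramified primes, the error is $O(Q(\log Q)^{\omega+2/3+\eps})$ and is not $O(Q(\log Q)^{\omega})$. In a fixed weight, the exact power of the logarithm is $\omega$.
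\end{abstract}

\maketitle

\section{Introduction}

\subsection{Landscape}

Let $B$ be a division quaternion algebra over a number field $F$ of degree $d$, and let $G$ be the quotient of $B^\times$ by its center. The universal family $\mathcal A(G)$ consists of the infinite-dimensional automorphic representations of $G(\A)$. Each has an analytic conductor $c(\pi)$, namely the Iwaniec--Sarnak conductor of its Jacquet--Langlands transfer. Put
\[
N(Q)=\#\{\pi\in\mathcal A(G): c(\pi)\leqslant Q\}.
\]
Lesesvre \cite[Theorem 2]{Les} proved that $N(Q)=CQ^2+E(Q)$ with $C>0$ and
\begin{equation}\label{les}
E(Q)\ll
\begin{cases}
Q^{1+\eps}&\text{if $B$ is totally definite and $F=\Q$,}\\
Q^{2-2/(d+1)}&\text{if $B$ is totally definite and $F\neq\Q$,}\\
Q^2/\log Q&\text{otherwise.}
\end{cases}
\end{equation}
For $\mathrm{GL}(2)$, Brumley and Mili\'cevi\'c \cite{BM} save a logarithm. The preprint \cite{BLM} states a power saving for $\mathrm{GL}(2)$ over $\Q$ with a modified archimedean conductor. We share its use of the series $\sum c(\pi)^{-s}$, but use none of its results. We know of no improvement of \eqref{les} for division algebras. This article improves the first two cases and shows how far they can be improved.

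\subsection{Analogy with ideals and with points of bounded height}

Let $\zeta_F^\star(1)$ be the residue of the Dedekind zeta function at $1$, and put
\[
\Delta_F(x)=\#\{\mathfrak a: N\mathfrak a\leqslant x\}-\zeta_F^\star(1)x,
\qquad
\alpha_F=\inf\{\alpha:\Delta_F(x)\ll x^\alpha\text{ for }x\geqslant1\}.
\]
Landau showed that $\frac12-\frac1{2d}\leqslant\alpha_F\leqslant1-\frac2{d+1}$; see \cite{LLM} for the history. His upper bound is the source of the second line of \eqref{les}. The first line is compared in \cite{Les} with the error $O(Q\log Q)$ in Schanuel's count of the points of bounded height on $\mathbf P^1(\Q)$. We show that the link with ideals is an equivalence, and that the analogue of Schanuel's bound is false.

\subsection{Counting law for the universal family}

\begin{theorem}[Exponent of the error term]\label{thm1}
Let $B$ be totally definite. For every $\eps>0$,
\[
N(Q)=CQ^2+O\big(Q^{1+\alpha_F+\eps}\big),
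\]
and this is false if $\alpha_F$ is replaced by any smaller number.
\end{theorem}

\noindent\textit{Remarks.}
\begin{itemize}
\item[(i)] Published bounds for $\alpha_F$ give $E(Q)\ll Q^{\theta+\eps}$ with the following $\theta$, all smaller than $2-2/(d+1)$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
d&2&3&4,5,6&7,8,9&\geqslant10\\ \hline
\theta&\frac{96}{73}&\frac{139}{96}&2-\frac2d+\frac8{d(5d+2)}&2-\frac2d+\frac3{2d^2}&2-\frac3{d+6}\\
\text{source}&\text{\cite{HW}}&\text{\cite{Mul}}&\text{\cite{Now}}&\text{\cite{Now}}&\text{\cite{Lao}}
\end{array}
\]
\item[(ii)] The true exponent does not depend on $B$, and it is at least $\frac32-\frac1{2d}$. Any further gain in the exponent is a gain in the ideal theorem.
\item[(iii)] If $\zeta_F$ has no zero in $\Re s>\beta$, Littlewood's bound $\zeta_F(s)\ll|s|^\eps$ and Perron's formula give $\alpha_F\leqslant\beta$. The preprint \cite{Liu}, which extends \cite{OAI}, states this with some $\beta<7/8$ for every $F$. If it is granted, then $E(Q)\ll Q^{15/8}$ in every degree. Nothing below depends on it.
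\end{itemize}

Over $\Q$ we have $\alpha_F=0$, and the question is the power of the logarithm. For an even $k\geqslant2$, let $N_k(Q)$ be the part of $N(Q)$ of weight $k$, that is, with $\dim\pi_\infty=k-1$. Write $N_k(Q)=C_kQ^2+E_k(Q)$, where $C_k=\lim N_k(Q)/Q^2$.

\begin{theorem}[Error term over $\Q$]\label{thm2}
Let $B$ be a definite quaternion algebra over $\Q$, ramified at $\omega$ finite primes. For every $\eps>0$,
\begin{equation}\label{up}
E(Q)\ll Q(\log Q)^{\omega+2/3+\eps},\qquad E_k(Q)\ll_k Q(\log Q)^{\omega+\eps}.
\end{equation}
Moreover, both $E(Q)$ and $E_k(Q)$ are
\begin{equation}\label{low}
\Omega_\pm\bigg(Q(\log Q)^\omega\sqrt{\frac{\log\log Q}{\log\log\log Q}}\,\bigg).
\end{equation}
\end{theorem}

\noindent\textit{Remarks.}
\begin{itemize}
\item[(i)] Since $\omega\geqslant1$, the bound $E(Q)\ll Q\log Q$ fails for every definite algebra over $\Q$.
\item[(ii)] At a ramified prime, even and odd conductor exponents carry different proportions of the Plancherel mass. This imbalance produces one logarithm for each such prime.
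\item[(iii)] Two questions are left open. We expect that the exponent $2/3$ in \eqref{up} can be removed; it comes only from the sum over the weights. We also obtain no improvement of \eqref{les} when $B$ is not totally definite. The difficulty there is to count archimedean parameters in windows shorter than $1/\log Q$.
\end{itemize}

\subsection{Equidistribution of the universal family}

Let $S$ be a finite set of places and $\phi=\bigotimes_{v\in S}\phi_v$, with $\phi_v\in C_c^\infty(G_v)$. Put $\widehat\phi(\pi)=\tr\pi_S(\phi)$. By \cite[Theorem 5]{Les}, the average below converges to a limit $\nu(\widehat\phi\,)$, with the savings of \eqref{les}.

\begin{theorem}[Rate of equidistribution]\label{thm3}
Let $B$ be totally definite. For every $\eps>0$,
\[
\frac1{Q^2}\sum_{c(\pi)\leqslant Q}\widehat\phi(\pi)=\nu(\widehat\phi\,)+O_\phi\big(Q^{\alpha_F-1+\eps}\big).
\]
\end{theorem}

\subsection{Organization of this article}

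Section \ref{s2} contains the local computations. Section \ref{s3} reduces $N(Q)$ to the identity term of the trace formula, up to $O(Q\log Q)$. Theorem \ref{thm1} is proved in Section \ref{s4}, the two halves of Theorem \ref{thm2} in Sections \ref{s5} and \ref{s6}, and Theorem \ref{thm3} in Section \ref{s7}.

\section{Groundwork}\label{s2}

From now on $B$ is totally definite. Let $R$ be its set of ramified places, $R_f$ the finite ones, and $\OO$ the ring of integers of $F$. The letter $\q$ denotes an ideal prime to $R$. We write $e(x)=e^{2\pi ix}$ and $\psi(x)=x-\lfloor x\rfloor-\frac12$, and $\|x\|$ for the distance to the nearest integer. Implied constants may depend on $B$ and $\eps$.

\subsection{Analytic conductor}

We use the normalization of \cite{Les}. At a real place, $G_v=\mathrm{SO}(3)$ has one irreducible representation $\sigma_j$ of each dimension $2j-1$, $j\geqslant1$. Its transfer has $L$-factor $\Gamma_{\mathbf R}(s+j-\frac12)\Gamma_{\mathbf R}(s+j+\frac12)$, so that
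\[
c(\sigma_j)=c_j/4,\qquad c_j=(2j+1)(2j+3).
\]
For a fixed $\gamma\neq1$, Weyl's character formula shows that $\tr\sigma_j(\gamma)$ is bounded in $j$.

At a split place, the components of $\pi\in\mathcal A(G)$ are generic. If $\pi_\p$ has conductor $\p^n$, then its space of $K_0(\p^r)$-fixed vectors has dimension $\max(0,r-n+1)$, by Casselman \cite{Cas}.

\subsection{Ramified finite places}

\begin{lemma}\label{lem:ram}
Let $\p\in R_f$ have norm $q$. For $\gamma\in G_\p$ and $i\geqslant0$, put
\[
r_i(\gamma)=\sum_{\sigma\in\widehat G_\p,\ c(\sigma)\leqslant q^{i+1}}\tr\sigma(\gamma).
\]
Then $r_i(\gamma)\ll_\gamma1$ if $\gamma\neq1$, and $r_i(1)\ll q^i$. If $F_\p=\Q_p$, there are constants $u$ and $u'>0$ such that
\[
r_i(1)=\big(u+(-1)^iu'\big)p^i+O(1).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak P$ be the maximal ideal of the maximal order of $B_\p$. Let $V_0\subset G_\p$ be the image of the units of this order, and $V_i$ the image of $1+\mathfrak P^i$ for $i\geqslant1$. We use two known facts.
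\begin{itemize}
\item One has $c(\sigma)=q^{i+1}$, where $i\geqslant0$ is least such that $\sigma$ is trivial on $V_i$ \cite{LR}.
\item Every irreducible $\sigma$ is orthogonal. Those of dimension one are quadratic. The others have an irreducible symplectic parameter, and so are orthogonal by \cite{PR}.
\end{itemize}
By the Frobenius--Schur formula, $r_i(\gamma)$ is therefore the number of square roots of $\gamma$ in $G_\p/V_i$.

Let $\gamma\neq1$, and choose $i_0$ with $\gamma\notin V_{i_0}$. The differential of $x\mapsto x^2$ is $1+\mathrm{Ad}(x)^{-1}$. It is invertible unless $x$ has trace zero, in which case $x^2=1$ in $G_\p$. So squaring is a local isomorphism on the compact open set $\{x:x^2\in\gamma V_{i_0}\}$, and the image of the Haar measure of this set has bounded density. Hence $r_i(\gamma)=\mathrm{vol}\{x:x^2\in\gamma V_i\}/\mathrm{vol}(V_i)$ is bounded.

Now take $\gamma=1$ and $i$ large. The group $G_\p/V_i$ has order $2h_i$, where $h_i=(q+1)q^{i-1+\lfloor i/2\rfloor}$. Let $\OO_\p[\theta]$ be the ring of integers of the unramified quadratic extension, and $v$ its valuation. Let $\Pi$ be a uniformizer of $B_\p$ normalizing this extension. Represent the elements of $G_\p$ by
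\[
x=a_0+a_1\theta+b\Pi,\qquad a_0,a_1\in\OO_\p,\quad b\in\OO_\p[\theta],
\]
of $\mathfrak P$-adic valuation $\delta\in\{0,1\}$. The reduced trace is $t=2a_0+a_1\tr\theta$, and $x^2-tx\in F_\p$. So $x^2\in V_i$ if and only if $tx\in F_\p+\mathfrak P^{i+2\delta}$, that is,
\begin{equation}\label{cond}
v(ta_1)\geqslant\lceil i/2\rceil+\delta,\qquad v(tb)\geqslant\lfloor i/2\rfloor+\delta.
\end{equation}

If $\delta=1$, then $b$ is a unit, $a_1\in\p$, and $t$ is uniformly distributed in $\p$. Condition \eqref{cond} reads $v(t)>\lfloor i/2\rfloor$. This gives $(q+1)q^{i-1}$ solutions.

If $\delta=0$, the event $v(t)\geqslant n$ has probability $q^{1-n}/(q+1)$ for $n\geqslant1$, and $b$ is independent of $t$. The solutions with $v(t)\leqslant v(2)$ lie in $V_{i-2v(2)}$, so there are $O(1)$ of them. If $v(t)>v(2)$, then $v(a_1)\leqslant v(2)$, since $(a_0,a_1)$ is primitive. Then \eqref{cond} forces $v(t)\geqslant i/2-v(2)$, which leaves $O(q^i)$ solutions.

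It remains to count these last solutions over $\Q_p$. For odd $p$, the element $a_1$ is a unit and \eqref{cond} reads $v(t)\geqslant\lceil i/2\rceil$. There are $p^i$ solutions for even $i$ and $p^{i-1}$ for odd $i$. For $p=2$, the trace of $\theta$ is odd, so $v(a_1)=1$. The condition is $v(t)\geqslant\lfloor i/2\rfloor$ for odd $i$, and $v(t)\geqslant i/2-\min(1,v(b))$ for even $i$. There are $2^i$ and $\frac54\,2^i$ solutions respectively. In both cases $u'>0$.
\end{proof}

As a consequence, the local conductor series
\begin{equation}\label{Zp}
Z_\p(s)=\sum_{\sigma\in\widehat G_\p}\frac{\dim\sigma}{c(\sigma)^s}=(1-q^{-s})\sum_{i\geqslant0}r_i(1)q^{-(i+1)s}
\end{equation}
converges absolutely for $\Re s>1$.

\subsection{Split places}

Let $K=G_R\times\prod_{\p\notin R}\mathrm{PGL}(2,\OO_\p)$, a compact open subgroup of $G(\A)$. For $\gamma\in K$, let $\Fix_\gamma(\q)$ be its number of fixed points on $\mathbf P^1(\OO/\q)$. This function is multiplicative, and so is $f_\gamma=\mu\star\mu\star\Fix_\gamma$. Since $\Fix_1(\p^r)=N\p^r+N\p^{r-1}$,
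\begin{equation}\label{f1}
\sum_\q\frac{f_1(\q)}{N\q^s}=\prod_{\p\notin R}\frac{(1-N\p^{-s})(1-N\p^{-2s})}{1-N\p^{1-s}}.
\end{equation}

\begin{lemma}\label{lem:split}
Suppose that $\gamma\in K$ is conjugate in $G(\A)$ to a nontrivial element of $G(F)$. Then $\sum_{N\q\leqslant x}|f_\gamma(\q)|\ll_\gamma x\log2x$ for $x\geqslant1$.
\end{lemma}

\begin{proof}
The fixed points modulo $\p^r$ are the zeros of a binary quadratic form. Up to a unit, its discriminant is $\mathrm{Trd}(\gamma)^2/\mathrm{Nrd}(\gamma)-4$. This is a nonzero element of $F$, because $B$ is a division algebra. By Hensel's lemma, $\Fix_\gamma(\p^r)$ is bounded in $r$. For almost all $\p$ it equals $1+\epsilon_\p$ for every $r\geqslant1$, where $\epsilon_\p=\pm1$. At these primes $\sum_rf_\gamma(\p^r)X^r=(1-X)(1+\epsilon_\p X)$. Hence $|f_\gamma|$ is at most a constant times the divisor function.
\end{proof}

\section{Trace formula}\label{s3}

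\subsection{Selberg trace formula}

Let $g_1,\dots,g_h$ represent $G(F)\backslash G(\A)/K$. The groups $\Gamma_i=g_i^{-1}G(F)g_i\cap K$ are finite, and we put $\mathfrak m=\sum_i|\Gamma_i|^{-1}$. Give $K$ volume one. For $\Phi\in C_c^\infty(G(\A))$, the trace formula for a compact quotient and multiplicity one \cite{JL} give
\begin{equation}\label{tf}
\sum_\pi\tr\pi(\Phi)=\sum_i\frac1{|\Gamma_i|}\sum_{\gamma\in g_i^{-1}G(F)g_i}\int_K\Phi(x^{-1}\gamma x)\,dx.
\end{equation}
Here $\pi$ runs through $\mathcal A(G)$ and the automorphic characters.

\subsection{Old and new forms}

Fix $\sigma\in\widehat G_R$ and $\q$. Take for $\Phi$ the character of the self-dual representation $\sigma\otimes\mathbf C[\mathbf P^1(\OO/\q)]$ of $K$, extended by zero. Then $\tr\pi(\Phi)$ vanishes unless $\pi_R\simeq\sigma$. In that case it is the dimension of the $K_0(\q)$-invariants of $\bigotimes_{\p\notin R}\pi_\p$.

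Let $n(\sigma,\q)$ be the number of $\pi\in\mathcal A(G)$ with $\pi_R\simeq\sigma$ and with conductor $\q$ outside $R$. Let $n_0(\sigma)$ be the number of automorphic characters that are unramified outside $R$ and have $R$-component $\sigma$. These come from quadratic Hecke characters unramified outside $R$, so $\sum_\sigma n_0(\sigma)$ is finite. By Casselman's formula, the left side of \eqref{tf} is $(1\star1\star n(\sigma,\cdot))(\q)+n_0(\sigma)$. Convolving with $\mu\star\mu$ as in \cite{Les}, we get
\begin{equation}\label{new}
n(\sigma,\q)=\sum_i\frac1{|\Gamma_i|}\sum_{\gamma\in\Gamma_i}\tr\sigma(\gamma)\,f_\gamma(\q)-n_0(\sigma)\mu(\q).
\end{equation}

\subsection{Summing over the spectral data}

Put $Z_\infty(s)=\sum_{j\geqslant1}(2j-1)c_j^{-s}$ and
\begin{equation}\label{A}
A(s)=\sum_{m\geqslant1}\frac{b(m)}{m^s}=\mathfrak m\,Z_\infty(s)^d\prod_{\p\in R_f}(1-N\p^{1-s})Z_\p(s)\prod_{\p\notin R}(1-N\p^{-s})(1-N\p^{-2s}).
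\end{equation}
This series converges absolutely for $\Re s>1$, and $A(2)>0$. For $x>0$, define
\[
\Delta_1(x)=\sum_{N\mathfrak a\leqslant x}N\mathfrak a-\tfrac12\zeta_F^\star(1)x^2,\qquad E_1(x)=\sum_{m\geqslant1}b(m)\Delta_1(x/m).
\]

\begin{proposition}\label{prop:red}
We have $C=\frac12\,16^d\zeta_F^\star(1)A(2)$ and, for $Q\geqslant2$,
\[
E(Q)=E_1(4^dQ)+O(Q\log Q).
\]
Over $\Q$, the same holds for $C_k$ and $E_k$ if only the term $j=k/2$ is kept in $Z_\infty$.
\end{proposition}

\begin{proof}
Sum \eqref{new} over $c(\sigma)N\q\leqslant Q$. The characters contribute $O(Q)$.

Fix $\gamma\neq1$ in some $\Gamma_i$. All its local components are nontrivial. Group the $\sigma$ according to their tuple of local conductors. By Lemma \ref{lem:ram} and Weyl's character formula, the sum of $\tr\sigma(\gamma)$ over a group is $O(1)$. By Lemma \ref{lem:split}, a group of conductor $c$ then contributes $O(c^{-1}Q\log Q)$. The sum of $c^{-1}$ over all the groups converges.

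By \eqref{Zp} and \eqref{f1}, the terms $\gamma=1$ add up to the sum of the coefficients of $\zeta_F(s-1)A(s)$ up to $x=4^dQ$. This sum equals $\frac12\zeta_F^\star(1)A(2)x^2+E_1(x)$. Finally, $E_1(x)=o(x^2)$ by dominated convergence, which identifies $C$.
\end{proof}

\section{Identity contribution}\label{s4}

\subsection{The upper bound}\label{s41}

Partial summation gives
\[
\Delta_1(x)=x\Delta_F(x)-\int_0^x\Delta_F(t)\,dt,\qquad \Delta_F(x)=\frac{\Delta_1(x)}x+\int_0^x\Delta_1(t)\,\frac{dt}{t^2}.
\]
For $0<\alpha\leqslant1$, the bounds $\Delta_F(x)\ll x^\alpha$ and $\Delta_1(x)\ll x^{1+\alpha}$ on $(0,\infty)$ are therefore equivalent. They imply
\[
E_1(x)\ll x^{1+\alpha}\sum_m|b(m)|m^{-1-\alpha}\ll x^{1+\alpha}.
\]
With Proposition \ref{prop:red}, this proves the first assertion of Theorem \ref{thm1}.

\subsection{Dividing by $A(s)$}

For the converse we must recover $\Delta_1$ from $E_1$. We cannot simply divide by $A$, because $Z_\infty$ has no Euler product and may vanish in $\Re s>1$. We average instead over small circles that avoid the zeros. Write $\mathbf E_{|w|=r}$ for the mean over a circle.

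\begin{lemma}\label{lem:div}
Let $0<r_0<\sigma_0-1$. There are finitely many radii $0<r_l<r_0$, and elements $a_{l,w}\in\ell^1(\Q_{>0})$ depending continuously on $w$ for $|w|=r_l$, with the following property. For every $f$ holomorphic in $|\Re s-\sigma_0|<r_0$ and every real $t$,
\[
f(\sigma_0+it)=\sum_l\mathbf E_{|w|=r_l}\sum_{\lambda\in\Q_{>0}}a_{l,w}(\lambda)\lambda^{-it}\,(Af)(\sigma_0+w+it).
\]
\end{lemma}

\begin{proof}
Let $\mathbf T=\prod_pS^1$ be the dual of the discrete group $\Q_{>0}$. Let $\mathcal W\simeq\ell^1(\Q_{>0})$ be its algebra of absolutely convergent Fourier series. The function $A_w(\chi)=\sum_mb(m)\chi(m)m^{-\sigma_0-w}$ lies in $\mathcal W$ and depends continuously on $w$.

For a fixed $\chi$, the function $w\mapsto A_w(\chi)$ is a nonzero Dirichlet series. So it has no zero on some circle $|w|=r<r_0$, and this remains true near $\chi$. By compactness, there are a finite open cover $(U_l)$ of $\mathbf T$ and radii $r_l$ such that $A_w\neq0$ on $U_l$ when $|w|=r_l$.

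Smooth functions of finitely many coordinates lie in $\mathcal W$. We can thus choose a partition of unity $(h_l)$ in $\mathcal W$ subordinate to $(U_l)$. We can also choose $h_l'\geqslant0$ in $\mathcal W$ that vanishes on the support of $h_l$ and equals $1$ outside $U_l$. For $|w|=r_l$, the function $|A_w|^2+h_l'$ has no zero. By Wiener's lemma,
\[
a_{l,w}=\frac{h_l\overline{A_w}}{|A_w|^2+h_l'}
\]
lies in $\mathcal W$ and is continuous in $w$. It satisfies $a_{l,w}A_w=h_l$. Evaluate this identity at $\chi(\lambda)=\lambda^{-it}$ and multiply by $f(\sigma_0+w+it)$. The mean value property of $f$ and the relation $\sum_lh_l=1$ give the claim.
\end{proof}

\subsection{The lower bound}

For $F=\Q$, the second assertion of Theorem \ref{thm1} follows from \eqref{low}. Let $F\neq\Q$, so that $\alpha_F>0$. Suppose that $E(Q)\ll Q^\theta$ with $1<\theta<1+\alpha_F$. By Proposition \ref{prop:red}, $E_1(x)\ll\min(x^2,x^\theta)$ for $x>0$.

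Put $f(s)=\zeta_F(s-1)/s$. For $1+\alpha_F<\Re s<2$,
\[
\int_0^\infty\Delta_1(x)x^{-s}\,\frac{dx}x=f(s),\qquad\int_0^\infty E_1(x)x^{-s}\,\frac{dx}x=A(s)f(s).
\]
The second identity extends to $\theta<\Re s<2$. Take $\theta<\sigma_0<1+\alpha_F$, and $r_0$ such that $[\sigma_0-r_0,\sigma_0+r_0]\subset(\theta,2)$.

Let $g\in C_c^\infty(0,\infty)$ and $\widetilde g(z)=\int g(x)x^z\,dx/x$. Since $f$ grows polynomially in vertical strips, Mellin inversion and a shift of contour give
\[
\int_0^\infty\frac{\Delta_1(x)}{x^{\sigma_0}}g(x)\,\frac{dx}x=\frac1{2\pi}\int_{\mathbf R}f(\sigma_0+it)\widetilde g(it)\,dt.
\]
By Lemma \ref{lem:div} and Mellin inversion again, the right side equals
\[
\sum_l\mathbf E_{|w|=r_l}\sum_\lambda a_{l,w}(\lambda)\int_0^\infty\frac{E_1(x/\lambda)}{(x/\lambda)^{\sigma_0+w}}\,g(x)\,\frac{dx}x.
\]
The quotient in the integrand is uniformly bounded, so the whole expression is $O(\int|g(x)|\,dx/x)$. Hence $\Delta_1(x)\ll x^{\sigma_0}$ almost everywhere, and then everywhere by right continuity. Section \ref{s41} now gives $\alpha_F\leqslant\sigma_0-1$, a contradiction. \qed

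\section{Upper bounds over $\Q$}\label{s5}

In this section and the next, $F=\Q$ and $P$ is the product of the $\omega$ ramified primes. The index $j$ runs through all positive integers for $E$, and takes only the value $k/2$ for $E_k$. Put
\[
\rho(x)=\frac{\Delta_1(x)}x,\qquad Y(x)=\frac{E_1(x)}x=\sum_m\frac{b(m)}m\rho\Big(\frac xm\Big).
\]
The formula for $\sum_{n\leqslant x}n$ shows that $\rho(x)\ll\min(1,x)$ and $\rho(x)=-\psi(x)+O(1/x)$. It also shows that $\rho$ has variation $O(x)$ on $(0,x]$. Introduce
\[
\Theta(y)=\sum_n\frac{\mu(n)}n\rho\Big(\frac yn\Big)=\frac1y\Big(\sum_{n\leqslant y}\varphi(n)-\frac3{\pi^2}y^2\Big),\qquad
\Theta_\infty(y)=\sum_j\frac{2j-1}{c_j}\Theta\Big(\frac y{c_j}\Big).
\]
Both are $O(y)$ for $y\leqslant2$.

Write $A(s)=\zeta(s)^{-1}Z_\infty(s)\sum_n b_0(n)n^{-s}$. The Euler factor of the last series at $p\nmid P$ is $1-p^{-2s}$. At $p\mid P$, its coefficients are $O(p^v)$ by Lemma \ref{lem:ram}. Therefore, for $x\geqslant2$,
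\begin{equation}\label{Y}
Y(x)=\sum_n\frac{b_0(n)}n\Theta_\infty\Big(\frac xn\Big),\qquad\sum_n\frac{|b_0(n)|}n\min\Big(1,\frac xn\Big)\ll(\log x)^\omega.
\end{equation}
So \eqref{up} follows from Proposition \ref{prop:red} and the next two statements.

\begin{proposition}\label{prop:level}
For $y\geqslant2$, we have $\Theta(y)\ll(\log y)^\eps$.
\end{proposition}

\begin{proposition}\label{prop:weight}
For $y\geqslant2$, we have $\Theta_\infty(y)\ll(\log y)^{2/3+\eps}$.
\end{proposition}

Walfisz's bound $\Theta(y)\ll(\log y)^{2/3+\eps}$ \cite{Wal} would lose a further $2/3$ in both exponents of \eqref{up}. We therefore prove Proposition \ref{prop:level} in full, as an auxiliary step for which we claim no priority. Throughout, $y$ is large and $L=\log y$.

\subsection{A large sieve for dilates}

\begin{lemma}\label{lem:near}
For $1\leqslant H\leqslant M$ and real $Z$ with $|Z|\leqslant y^2$,
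\[
\frac1M\sum_{M<p\leqslant2M}\min\Big(1,\frac1{H^2\|Z/p\|^2}\Big)\ll\frac LH+\min\Big(1,\frac{M^2}{H^2Z^2}\Big).
\]
\end{lemma}

\begin{proof}
The primes with $|Z/p|\leqslant\frac12$ give the second term. Let $p$ be any other prime with $\|Z/p\|\leqslant\eta$, where $\eta\geqslant1/H$. Then $p$ divides a nonzero integer of size at most $2y^2$ lying within $2\eta M$ of $Z$. There are $O(\eta M)$ such integers, and each has $O(L)$ prime factors. Now sum over $\eta=2^i/H$.
\end{proof}

\begin{lemma}\label{lem:ls}
For coefficients $|a_p|\leqslant1$ indexed by the primes, put
\[
\mathcal S(\lambda)=\sum_{M_1<p_1\leqslant2M_1}\ \sum_{M_2<p_2\leqslant2M_2}\frac{a_{p_1}a_{p_2}}{p_1p_2}\,e\Big(\frac\lambda{p_1p_2}\Big).
\]
If $1\leqslant H\leqslant\min(M_1,M_2)$ and $M_1M_2\leqslant\lambda\leqslant y^2$, then $\sum_{1\leqslant h\leqslant H}|\mathcal S(h\lambda)|^2\ll L$.
\end{lemma}

\begin{proof}
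Apply Cauchy--Schwarz in $p_2$, insert Fej\'er weights in $h$, and open the square. The sum is then
\[
\ll\frac H{M_1^2}\sum_{p_1,p_1'}\frac1{M_2}\sum_{p_2}\min\Big(1,\frac1{H^2\|Z/p_2\|^2}\Big),\qquad Z=\frac{\lambda(p_1'-p_1)}{p_1p_1'}.
\]
Apply Lemma \ref{lem:near} and sum over the difference $p_1'-p_1$. The result is
\[
\ll L+\frac H{M_1}\Big(1+\frac{M_1^2M_2}{H\lambda}\Big)\ll L.\qedhere
\]
\end{proof}

\subsection{The sum over the levels}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Fix an integer $g\geqslant4$, on which the constants may depend. Put
\[
\Lambda=L^{1/g},\qquad w=9g,\qquad y_i=\exp(\Lambda^i).
\]
Let $I_i$ be the set of primes in $(y_i,y_{i+1}]$, so that $\sum_{p\in I_i}1/p=\log\Lambda+O(1)$. We show that $\Theta(y)\ll\Lambda^3(\log L)^{O(1)}$, which is enough.

The terms $n>y$ of $\Theta(y)$ contribute $O(1)$ in absolute value. We may therefore sum over all squarefree $n$ whose prime factors are at most $y$. Define the \emph{index} of $n$ as the least $i\in[1,g-1]$ such that $n$ has at least $w$ prime factors in $I_i$, or as $g$ if there is none. Call $n$ of index $i$ \emph{regular} if it has at least two prime factors larger than $y_{i+2}$. Fix the index $i$.

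\smallskip
\emph{Exceptional terms.} Write $n=n_1n_2$, where $n_1$ collects the primes up to $y_i$. By the definition of the index, the sum of $1/n_1$ over all possible $n_1$ is $\ll\Lambda(\log L)^{O(1)}$. If $n$ is not regular, then $n_2$ consists of primes of $I_i\cup I_{i+1}$ and at most one other prime. The sum of $1/n_2$ is then $O(\Lambda^2\log L)$.

Suppose that $n$ is regular and $y/y_{i+2}<n\leqslant y$. Given $n_1$, the integer $n_2>y_i$ lies in one of $O(\Lambda^{i+2})$ dyadic intervals. By the upper bound sieve, each interval contributes $O(\Lambda^{-i})$ to the sum of $1/n_2$. So the irregular $n$ and the $n>y/y_{i+2}$ together contribute $\ll\Lambda^3(\log L)^{O(1)}$ in absolute value.

\smallskip
\emph{Regular terms.} Write a regular $n$ in all possible ways as
\[
n=n_0rp_1p_2,\qquad r=q_1\cdots q_w,
\]
with primes $q_a\in I_i$ and $p_1,p_2>y_{i+2}$, and divide by the number of ways. This number, the sign $\mu(n)$ and the condition on the index depend only on $n_0$. The remaining conditions are that the chosen primes are distinct, at most $y$, and prime to $n_0$.

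Split $p_1$ and $p_2$ into dyadic ranges, with $M_1,M_2\geqslant y_{i+2}$, and put $z=y/n_0$. The ranges with $z<y_{i+2}M_1M_2$ involve only exceptional $n$, so we discard them. There are $O(L^2)$ ranges, and $\sum1/n_0\ll L$. It is thus enough to prove that
\begin{equation}\label{tri}
\mathbf E_r\bigg|\sum_{p_1,p_2}\frac{a_{p_1}a_{p_2}}{p_1p_2}\,\rho\Big(\frac z{rp_1p_2}\Big)\bigg|\ll L^{-4}\log L.
\end{equation}
Here $|a_p|\leqslant1$, and $q_1,\dots,q_w$ are independent random primes of $I_i$, each chosen with probability proportional to $1/q$. We have restored the terms $p_1=p_2$, at a cost $O(1/M_1)$.

Replacing $\rho$ by $-\psi$ costs $O(y_{i+1}^w/y_{i+2})$, which is negligible. By Vaaler \cite{Vaa}, for $H\geqslant1$ there are coefficients $|\gamma_h|\leqslant1/|h|$ such that
\[
\psi(x)=\sum_{0<|h|\leqslant H}\gamma_he(hx)+O\big(\min(1,H^{-2}\|x\|^{-2})\big).
\]
Take $H=L^5$. By Lemma \ref{lem:near}, the error contributes $O(L^{-4})$ to \eqref{tri}. It remains to show that $\mathbf E_r|\mathcal S(hz/r)|^2\ll L^{-8}$ for $1\leqslant h\leqslant L^5$.

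Let $t=\lfloor\Lambda/w\rfloor$. Draw independent primes $q_{ab}$ with the law above, for $a\leqslant w$ and $b\leqslant t$. Their product $s$ is at most $y_{i+2}$, and they are distinct except with probability $O(\Lambda^2/y_1)$. When they are distinct, the $t^w$ products $r=q_{1b_1}\cdots q_{wb_w}$ are distinct divisors of $s$. Lemma \ref{lem:ls} with $\lambda=hz/s$ then gives
\[
\sum_{b_1,\dots,b_w}|\mathcal S(hz/r)|^2\leqslant\sum_{1\leqslant h'\leqslant s}|\mathcal S(h'\lambda)|^2\ll L.
\]
Each of these products has the law of $r$ in \eqref{tri}, and $\mathcal S$ is bounded. Taking expectations, we find
\[
\mathbf E_r|\mathcal S(hz/r)|^2\ll Lt^{-w}+\Lambda^2/y_1\ll L^{-8}.\qedhere
\]
\end{proof}

\subsection{The sum over the weights}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
For a single weight this follows from Proposition \ref{prop:level}, so let $j$ run through all positive integers. Put $J=\lceil\exp(L^{2/3+\eps})\rceil$. By Proposition \ref{prop:level}, the terms $j\leqslant J$ contribute $O(L^{2/3+2\eps})$. The others contribute
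\[
\sum_n\frac{\mu(n)}nT\Big(\frac yn\Big),\qquad T(z)=\sum_{j>J}\frac{2j-1}{c_j}\rho\Big(\frac z{c_j}\Big).
\]
For $z<c_JL^4$ we have $T(z)\ll\min(\log L,z/J^2)$, so the corresponding $n$ give $O((\log L)^2)$. We claim that
\begin{equation}\label{T}
T(z)=\frac14\int_0^{L^4}\rho(t)\,\frac{dt}t+O(L^{-1}),\qquad c_JL^4\leqslant z\leqslant y.
\end{equation}
The integral is $O(\log L)$ and does not depend on $z$. Since the partial sums of $\mu(n)/n$ are bounded, the claim implies the proposition.

We have $(2j-1)/c_j=\frac14\log(c_{j+1}/c_j)+O(j^{-2})$. By the bound on the variation of $\rho$, the terms with $z/c_j\leqslant L^4$ therefore give the main term of \eqref{T}, up to $O(L^4/J)$.

The other terms lie in $O(L)$ ranges $M<j\leqslant2M$, with $M\geqslant J$ and $z/M^2\geqslant L^4$. There we may replace $\rho$ by $-\psi$. By partial summation and the Erd\H os--Tur\'an inequality, it suffices to show that
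\begin{equation}\label{exp}
\sum_{j\in I}e(hz/c_j)\ll ML^{-3}
\end{equation}
for $1\leqslant h\leqslant L^2$ and every interval $I\subset[M,2M]$. The phase is $f(t)=\frac{hz}4\int_{1/2}^{3/2}(t+u)^{-2}du$. With $X=hz/M^2$, it satisfies
\[
64^{-i}X\leqslant\frac{t^i}{i!}|f^{(i)}(t)|\leqslant64^iX,\qquad i\geqslant1,\quad M\leqslant t\leqslant2M.
\]
Under these conditions, the following bounds for the sum in \eqref{exp} hold with an absolute $c>0$ \cite[Chapter 8]{IK}.
\begin{itemize}
\item If $X\leqslant M/128$, the Kusmin--Landau inequality gives $O(M/X)$.
\item If $M/128<X\leqslant M^4$, van der Corput's derivative tests give $O(M^{1-c})$.
\item If $X>M^4$, Vinogradov's estimate \cite[Theorem 8.25]{IK} gives $O\big(Me^{-c(\log M)^3/(\log X)^2}\big)$.
\end{itemize}
Since $L^4\leqslant X\leqslant y^2$ and $\log M\geqslant L^{2/3+\eps}$, each of them implies \eqref{exp}.
\end{proof}

\section{Oscillations over $\Q$}\label{s6}

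We average $Y$ over arithmetic progressions and detect a bias with a quadratic character. This is the method used for Euler's function by Erd\H os and Shapiro \cite{ES} and by Montgomery \cite{Mon}. Here the modulus also contains a large power of $P$, and the non-multiplicative factor $Z_\infty$ must be controlled.

Write $A(s)=\mathfrak mZ_\infty(s)\prod_p\sum_{n\geqslant0}a_p(n)p^{-ns}$. For $p\mid P$, the factor $1-p^{1-s}$ in \eqref{A} removes the term $up^i$ of Lemma \ref{lem:ram}, but not the alternating term. By \eqref{Zp},
\begin{equation}\label{ap}
a_p(n)=\kappa_p(-p)^n+O(1),\qquad\kappa_p=-2u'(p+1)/p^2\neq0.
\end{equation}

\subsection{Averaging over progressions}

For a function $f$, write $\overline f(X)=X^{-1}\int_X^{2X}f(x)\,dx$.

\begin{lemma}\label{lem:mean}
For $X\geqslant2$, we have $\overline Y(X)\ll(\log X)^\omega$.
\end{lemma}

\begin{proof}
We have
\[
\int_0^yt\,\Theta(t)\,dt=\frac1{2\pi i}\int_{(3/2)}\frac{\zeta(s-1)}{\zeta(s)}\frac{y^{s+1}}{s(s+1)}\,ds.
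\]
Moving the contour into the classical zero-free region shows that this is $O(y^2(\log2y)^{-2})$ for $y\geqslant1$. By partial integration, $\overline\Theta(y)\ll(\log2y)^{-2}$ for $y\geqslant1$. Also $\overline\Theta(y)\ll y$ for $y\leqslant1$. Summing over $j$ gives $\overline{\Theta}_\infty(y)\ll\min(1,y)$, and \eqref{Y} concludes.
\end{proof}

Let $\ell\equiv3\pmod4$ be a prime and $\chi$ the Legendre symbol modulo $\ell$. For $D$ prime to $\ell$, put
\[
w_D(m)=\frac{\chi((m,D))\,(m,D)}{m^2},\qquad W(D)=\sum_mb(m)w_D(m).
\]

\begin{lemma}\label{lem:ap}
For $D\geqslant2$ prime to $\ell$ and for each choice of sign, there is $x\in[D^4,2D^4]$ such that
\[
\pm Y(x)\geqslant\ell^{-1}|L(0,\chi)W(D)|-O\big((\log D)^\omega\big).
\]
\end{lemma}

\begin{proof}
Let $X=D^4$ and $1\leqslant a<\ell$. Consider the points $x=D(n+a/\ell)$ with $D^3\leqslant n<2D^3$. Let $I_m$ be the mean of $\rho(x/m)$ over these points, and $I_m'$ its mean over $[X,2X]$. Put $D_m=D/(m,D)$. We claim that
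\begin{equation}\label{Im}
I_m=I_m'-\frac{(m,D)}m\psi\Big(\frac{aD_m}\ell\Big)+O(m^{-1/2}).
\end{equation}
If $m>D^2$, the bound on the variation of $\rho$ gives $I_m-I_m'\ll D/m$. The term in $\psi$ is also $O(D/m)$.

If $m\leqslant D^2$, replace $\rho$ by $-\psi$ at a cost $O(m/X)$. Then $I_m'\ll m/X$. The sequence $\psi(D(n+a/\ell)/m)$ has period $m'=m/(m,D)$. Its sum over a period is $\psi(aD_m/\ell)$, because $(D_m,m')=1$ and $\sum_{n\bmod m'}\psi((t+n)/m')=\psi(t)$. The incomplete period costs $O(m/D^3)$. This proves \eqref{Im}.

Since $\sum|b(m)|m^{-3/2}$ converges, the mean of $Y$ over the progression is
\[
\overline Y(X)+\Psi(a)+O(1),\qquad\Psi(a)=-\sum_m\frac{b(m)(m,D)}{m^2}\psi\Big(\frac{aD_m}\ell\Big).
\]
From $\sum_a\chi(a)\psi(a/\ell)=-L(0,\chi)$ we get $\sum_a\chi(a)\Psi(a)=\chi(D)L(0,\chi)W(D)$. As $\Psi(\ell-a)=-\Psi(a)$, both $\Psi$ and $-\Psi$ take a value at least $\ell^{-1}|L(0,\chi)W(D)|$. Now apply Lemma \ref{lem:mean}.
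\end{proof}

Since $\chi$ is odd, $L(0,\chi)\neq0$. It remains to make $W(D)$ large.

\subsection{Choosing the character}

Let $c_j'$ be the part of $c_j$ prime to $P$. Define $z$ and $\beta$ by
\[
z(n)=\sum_{j:\,c_j'=n}(2j-1)\prod_{p\mid P}(-p)^{-v_p(c_j)},\qquad
\sum_n\frac{\beta(n)}{n^s}=\sum_n\frac{z(n)}{n^s}\prod_{p\nmid P}(1-p^{-s})(1-p^{-2s}).
\]
A term with $c_j=un$, where $u\mid P^\infty$, has absolute value at most $\sqrt{n/u}$. Hence $z(n)\ll n^{1/2}$ and $\beta(n)\ll n^{1/2+\eps}$.

\begin{lemma}\label{lem:nv}
There are an integer $D_0$ prime to $P$ and a prime $\ell\equiv3\pmod4$ not dividing $PD_0$ such that $\chi(p)=-1$ for all $p\mid P$ and
\[
\Sigma:=\sum_n\beta(n)w_{D_0}(n)\neq0.
\]
\end{lemma}

\begin{proof}
We first show that $z\neq0$. This is clear for a single weight. Otherwise, choose $U$ such that the sum of $u^{-1/2}$ over $u\mid P^\infty$, $u>U$, is less than $\frac12$. For $1<u\leqslant U$, the relation $c_{j'}=uc_j$ is the equation of Pell type
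\[
(2j'+2)^2-u(2j+2)^2=1-u.
\]
It is soluble only for a set of $j$ of density zero. Choose $j\geqslant2$ with $j\equiv-1\pmod P$ outside these finitely many sets. Then $c_j$ is prime to $P$, and $|z(c_j)-(2j-1)|\leqslant\frac12\sqrt{c_j}<j+1$. So $z(c_j)\neq0$.

It follows that $\beta\neq0$. Put $\beta_1(h)=\sum_{h\mid n}\beta(n)n^{-2}$. M\"obius inversion gives $\beta(n)n^{-2}=\sum_h\mu(h)\beta_1(hn)$, so $\beta_1\neq0$. Let $D_0$ be the least integer with $\beta_1(D_0)\neq0$. It is prime to $P$. By quadratic reciprocity and Dirichlet's theorem, there is a prime $\ell>PD_0$ with $\ell\equiv3\pmod4$ and $\chi(p)=-1$ for all $p\mid P$.

Let $\varphi_\chi$ be the convolution of $\mu$ with $n\mapsto n\chi(n)$. It does not vanish on integers prime to $\ell$. By the minimality of $D_0$,
\[
\Sigma=\sum_{h\mid D_0}\varphi_\chi(h)\beta_1(h)=\varphi_\chi(D_0)\beta_1(D_0)\neq0.\qedhere
\]
\end{proof}

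\subsection{Final estimates}

Fix $D_0$ and $\ell$ as in Lemma \ref{lem:nv}. Let $T$ be a large constant, let $V$ be an integer tending to infinity, and put
\[
y=(\log V)^T,\qquad D_1=\prod_{y<p\leqslant V,\ \chi(p)=-1}p,\qquad D=P^VD_0D_1.
\]
Then $\log D\asymp V$. Since $w_D$ is multiplicative,
\[
W(D)=\mathfrak m\sum_j(2j-1)\prod_pW_p(v_p(c_j)),\qquad W_p(v)=\sum_{n\geqslant0}a_p(n)w_D(p^{n+v}).
\]
Put $\xi_p=(1-p^{-2})(1-p^{-4})$. The local factors are as follows.
\begin{itemize}
\item If $p\mid P$, then $w_D(p^n)=(-p)^{\min(n,V)}p^{-2n}$. The signs match those of \eqref{ap}, and we get
\[
W_p(v)=(-p)^{-v}\big(\kappa_p\max(V-v,0)+O(1)\big).
\]
\item If $p\mid D_1$, then $W_p(0)=1+p(1-\xi_p)\geqslant1+1/p$, and $W_p(v)=-p^{1-2v}\xi_p$ for $v\geqslant1$.
\item If $p\mid D_0$, then $W_p(v)\ll p^{-2v}$, and $W_p$ does not depend on $V$.
\item If $p\nmid D$, then $W_p(v)=p^{-2v}\xi_p$.
\end{itemize}
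Put $\Pi=\prod_{p\mid D_1}W_p(0)/\xi_p$ and $\kappa=\prod_{p\mid P}\kappa_p$. Let $t_j$ be the $j$-th term of $W(D)$ divided by $\mathfrak m\kappa V^\omega\Pi$. Let $\eta$ be the completely multiplicative function with $\eta(p)=1$ for $p\mid PD_1$ and $\eta(p)=1/p$ otherwise. The list above shows that $t_j\ll\eta(c_j)/j$, uniformly in $V$ and $T$.

Consider first the $j$ with $2j+3\leqslant y$. Then $c_j$ is prime to $D_1$, so $t_j\ll1/(c_j'\sqrt{c_j})$. This majorant is summable, since the $c_j$ are distinct and $\sum_{u\mid P^\infty}\sum_nu^{-1/2}n^{-3/2}$ converges. For a fixed $j$, the term $t_j$ tends to the contribution of $j$ to $\Sigma$. By dominated convergence,
\[
\sum_{2j+3\leqslant y}t_j\longrightarrow\Sigma\qquad\text{as }V\to\infty.
\]

For the other $j$ we use Nair's theorem \cite{Nair}. The polynomial $(2X+1)(2X+3)$ has no fixed prime divisor and has two roots modulo every odd prime. The theorem therefore gives, uniformly for multiplicative functions $0\leqslant\eta\leqslant1$,
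\[
\sum_{j\leqslant x}\eta(c_j)\ll\frac x{(\log x)^2}\exp\Big(2\sum_{p\leqslant x}\frac{\eta(p)}p\Big).
\]
For $x\geqslant y/4$, the exponential is $O(\log\min(x,V)/\log y)$, by Mertens' theorem in progressions. Summing over $x=2^i$, we obtain
\[
\sum_{2j+3>y}|t_j|\ll\sum_{i\geqslant1}\frac{\min(i,\log V)}{i^2\log y}\ll\frac{\log\log V}{\log y}=\frac1T.
\]
Choose $T$ so large that this sum is at most $|\Sigma|/2$. For large $V$ it follows that
\[
|W(D)|\gg V^\omega\Pi\gg V^\omega\sqrt{\frac{\log V}{\log\log V}}.
\]
Lemma \ref{lem:ap} now provides points $x$, with $\log x\asymp V$, at which $Y(x)$ has at least this size, with either sign. By Proposition \ref{prop:red}, the error term at $Q=x/4$ is $xY(x)+O(x\log x)$. Since $\omega\geqslant1$, this proves \eqref{low}, and completes the proofs of Theorems \ref{thm1} and \ref{thm2}. \qed

\section{Equidistribution}\label{s7}

We prove Theorem \ref{thm3}. Let $\p\in S\setminus R$. The principal series and the discrete series form a basis of the Grothendieck group of $G_\p$, and every generic irreducible representation belongs to this basis. By the trace Paley--Wiener theorem \cite{BDK}, a linear form on this group is the Fourier transform of a test function if it is supported on finitely many Bernstein components and is regular in unramified twists. The conductor of a principal series is unchanged by an unramified twist of the inducing character. Restricting $\widehat\phi_\p$ to the basis elements of a given conductor therefore produces another Fourier transform, and only finitely many conductors occur. By linearity, we may assume that $\widehat\phi_\p$ vanishes on the generic representations of all conductors but one.

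Now let $\q$ be prime to $R\cup S$. Apply \eqref{tf} to the function of Section \ref{s3}, with its components at $S\setminus R$ replaced by the $\phi_\p$. Multiply the result by $\prod_{v\in S\cap R}\widehat\phi_v(\sigma_v)$. The support of $\Phi$ lies in a fixed compact set, so a fixed finite set of $\gamma$ contributes. For each of them, the integral in \eqref{tf} is a constant times $\tr\sigma(\gamma)\Fix_\gamma(\q)$. The weights $\widehat\phi_v(\sigma_v)$ are bounded, and they are finitely supported when $v$ is finite. The estimates in the proof of Proposition \ref{prop:red} therefore apply, and the characters and the $\gamma\neq1$ contribute $O(Q\log Q)$.

The identity contributes the sum, up to $4^dQ$, of the coefficients of $\zeta_F(s-1)A_\phi(s)$. Here $A_\phi$ differs from \eqref{A} only in the factors at $S$, and it still converges absolutely for $\Re s>1$. By Section \ref{s41}, this sum is a constant times $Q^2$, up to $O(Q^{1+\alpha_F+\eps})$. The constant is the limit $\nu(\widehat\phi\,)$. \qed

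\end{document}
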